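\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,cite}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\proof}{\noindent\textbf{Proof:}~}
\newcommand{\qed}{\hfill\rule{5pt}{5pt}\par}
\def\fs{{\mathfrak s}}\def\fh{{\mathfrak h}}
\def\cL{{\cal L}}\def\cP{{\cal P}}\def\cV{{\cal V}}
\def\one{{\rm I}}\def\two{{\rm II}}\def\eps{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\Jac}{Jac}
\numberwithin{equation}{section}
\begin{document}

\begin{center}
{\LARGE\bf Quadratic Poisson brackets with center of mass\\[1ex]
for the generalized Camassa--Holm peakons}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\subsection*{Abstract}
\textsl{The quadratic Poisson structure found by Avan, Frappat and Ragoucy for the generalized Camassa--Holm peakons involves only momenta and relative positions. We extend it to the center of mass in two ways, for any number of peakons and any deformation parameter.\\
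In the first extension the deformation parameter becomes conjugate to the center of mass, and the complete dynamics is bi-Hamiltonian. In the second the parameter stays fixed, translation invariance is lost, and the bracket generates an infinite compatible hierarchy. We classify the extensions of peakon type, and prove that no smooth compatible extension of the deformed model keeps both a fixed parameter and translation invariance.\\
We also prove the conjectures of these authors on transfer matrices and Lenard relations, and represent their quadratic algebra by deformed Degasperis--Procesi peakons.\\[1ex]
MSC classification: 37J35 ; 37K10 ; 53D17}

\section{Introduction}

The peakons of the Camassa--Holm equation \cite{CH} form an integrable $N$-body system. Their Hamiltonian is the member $c=1$ of the family
\begin{equation}\label{eq:H}
H=\frac12\sum_{i,j=1}^Np_ip_j\big(c\cosh q_{ij}-\sinh|q_{ij}|\big)\,,\qquad q_{ij}=q_i-q_j\,,
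\end{equation}
whose integrability goes back to Ragnisco and Bruschi \cite{RB} and to Calogero and Fran\c coise \cite{CF}. Beals, Sattinger and Szmigielski \cite{BSS} analysed the family with a $2\times2$ monodromy matrix and related it to periodic peakons. Avan, Frappat and Ragoucy \cite{AFR23} gave it an $N\times N$ Lax matrix with spectral parameter and a linear $r$-matrix structure. Their deformation parameter is $\gamma=2c$.

The original peakons carry a second, quadratic, Poisson structure \cite{DHH,AFR22}. In \cite{AFR25} it was generalized to all $\gamma$ and shown to be compatible with the canonical one, but only for the $2N-1$ variables $p_i$, $q_{i,i+1}$. An ansatz for the missing brackets violated the Jacobi identity, and it was concluded that the center of mass cannot be dynamical when $\gamma\neq\pm2$. That paper also formulated two conjectures, and asked whether the construction has a Degasperis--Procesi analogue.

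\paragraph{Main result.}
We remove the restriction on the center of mass. Let $G(x)=c\sinh x+\sgn(x)(1-\cosh x)$, with $G''(0)=0$, and consider
\begin{equation}\label{eq:main}
\begin{aligned}
\{q_i,q_j\}&=-G(q_{ij})-f(q_i)+f(q_j)\,,\qquad&\{q_i,c\}&=\eta\,,\\
\{q_i,p_j\}&=-p_j\big(G'(q_{ij})+f'(q_j)\big)\,,&\{p_i,c\}&=0\,,\\
\{p_i,p_j\}&=p_ip_j\,G''(q_{ij})\,,
\end{aligned}
\end{equation}
in the two cases
\begin{equation}\label{eq:cases}
\begin{aligned}
(\one)&\quad f=0\,,\quad\eta=1-c^2\,,\quad\text{$c$ being a coordinate;}\\
(\two)&\quad f(x)=ae^x+be^{-x}\,,\quad4ab=1-c^2\,,\quad\eta=0\,,\quad\text{$a,b,c$ being constants.}
\end{aligned}
\end{equation}
\begin{enumerate}
\item Both are Poisson brackets, compatible with the canonical one, and both restrict to the bracket of \cite{AFR25} (Theorem \ref{thm:exist}).
\item Bracket $\one$ makes the complete flow of \eqref{eq:H} bi-Hamiltonian and gives an exact Lenard chain (Theorem \ref{thm:lenard}). Bracket $\two$ generates infinitely many compatible brackets, for all of which the Hamiltonians commute (Theorem \ref{thm:hier}).
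\item Among brackets with this dependence on the momenta, $\one$ is the only translation invariant extension. For fixed $\gamma\neq\pm2$, the brackets $\two$ are the only extensions in that class, up to a cyclic relabelling, and no smooth compatible extension whatsoever is translation invariant (Theorem \ref{thm:class}, for $N\ge2$).
\end{enumerate}
The proofs also settle both conjectures of \cite{AFR25} (Proposition \ref{prop:det} and Theorem \ref{thm:lenard}). The Degasperis--Procesi analogue is Theorem \ref{thm:DP}.

Several ingredients come from earlier work. The monodromy matrix and its explicit expansion are in \cite{BSS,RSS}. The choice between a dynamical monodromy and a constant non-invariant $r$-matrix, which underlies \eqref{eq:cases}, is known for the exchange algebras of wave functions \cite{BFP,MS}. Tsiganov \cite{Ts} built hierarchies compatible with the Sklyanin bracket from separated variables, and bracket $\two$ turns out to have his normal form. The new points in that case are that the bracket is local in the peakon variables, that it extends the structure of \cite{AFR25}, and that it is unique. For the undeformed equation, hierarchies of brackets are studied in \cite{GV}.

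Section \ref{sec:recall} collects what we need from \cite{AFR25}. The two extensions are constructed in Section \ref{sec:ext} and their dynamics is studied in Section \ref{sec:ham}. Section \ref{sec:class} contains the classification, Section \ref{sec:DP} treats the Degasperis--Procesi peakons, and Section \ref{sec:concl} lists open problems. Two calculations are given in the appendices.

\section{Poisson structures of the generalized peakon model\label{sec:recall}}

We set the scale $\nu$ of \cite{AFR25} equal to $1$. Rescaling the positions multiplies both brackets by a constant, and $(\nu,\gamma)\to(-\nu,-\gamma)$ only changes the sign of the quadratic one, so nothing is lost. The phase space is
\[
\cP=\{(q,p)\in\mathbb R^{2N}\,:\,q_1>\dots>q_N\}\,,
\]
the other chambers being obtained by relabelling. Thus $\fs_{ij}=\sgn(q_{ij})=\sgn(j-i)$, with $\fs_{ii}=0$. The signs of any total ordering satisfy
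\begin{equation}\label{eq:sign}
\Delta_{ijk}:=1+\fs_{ij}\fs_{jk}+\fs_{jk}\fs_{ki}+\fs_{ki}\fs_{ij}=0\qquad\text{unless }i=j=k\,.
\end{equation}
We put
\begin{equation}
G_{ij}(x)=c\sinh x+\fs_{ij}(1-\cosh x)=\frac{c-\fs_{ij}}2\,e^x-\frac{c+\fs_{ij}}2\,e^{-x}+\fs_{ij}\,.
\end{equation}
An omitted argument is understood to be $q_{ij}$.

The first structure is the canonical one, $\{q_i,p_j\}_{(1)}=\delta_{ij}$. When $c$ is a coordinate, it is a Casimir function of this bracket. The second structure of \cite{AFR25}, which we call the \textbf{reduced bracket}, is
\begin{equation}\label{eq:red}
\begin{gathered}
\{p_i,p_k\}_{(2)}=p_ip_kG''_{ik}\,,\qquad\{q_{ij},p_k\}_{(2)}=-p_k(G'_{ik}-G'_{jk})\,,\\
\{q_{ij},q_{kl}\}_{(2)}=-(G_{ik}-G_{jk}-G_{il}+G_{jl})\,.
\end{gathered}
\end{equation}
The Lax matrix has entries
\begin{equation}
\cL_{ij}(z)=\frac{\sqrt{p_ip_j}}2\Big((z+\fs_{ij})e^{q_{ij}/2}+(z^\sigma-\fs_{ij})e^{-q_{ij}/2}\Big)\,,\qquad z^\sigma=-\frac{cz+1}{z+c}\,.
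\end{equation}
It is shown in \cite{AFR25} that it obeys the quadratic $r$-matrix relation, which in components reads
\begin{equation}\label{eq:quad}
\begin{split}
4\{\cL_{ij}(z_1),\cL_{kl}(z_2)\}_{(2)}={}&(\rho-\fs_{ik})\cL_{kj}(z_1)\cL_{il}(z_2)-(\rho-\fs_{lj})\cL_{kj}(z_2)\cL_{il}(z_1)\\
&+(\rho'-\fs_{jk})\cL_{ik}(z_1)\cL_{jl}(z_2)-(\rho'-\fs_{li})\cL_{ki}(z_2)\cL_{lj}(z_1)\,,
\end{split}
\end{equation}
with $\rho=\frac{z_1z_2-1}{z_1-z_2}$ and $\rho'=\frac{z_1^\sigma z_2-1}{z_1^\sigma-z_2}$. Since $\cL(z)$ depends only on $p_i$, $q_{ij}$ and $c$, this relation holds for all the extensions considered below.

\section{Quadratic Poisson brackets with center of mass\label{sec:ext}}

\subsection{Brackets defined by a kernel}
To the two coordinates of the $i$th peakon we attach the functionals
\[
D_{q_i}\varphi=\varphi(q_i)\,,\qquad D_{p_i}\varphi=-p_i\,\varphi'(q_i)\,.
\]
Below, $\xi,\xi',\xi''$ are coordinates of the peakons $i,j,k$, and a superscript on $D$ shows the variable on which it acts. Given smooth kernels $K_{ij}(x,y)=-K_{ji}(y,x)$, possibly depending on $c$, and a function $\eta(c)$, we define an antisymmetric bracket by
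\begin{equation}\label{eq:ker}
\{\xi,\xi'\}=-D_\xi^xD_{\xi'}^yK_{ij}(x,y)\,,\qquad\{\xi,c\}=\eta\,D_\xi1\,.
\end{equation}
Kernels depending only on $x-y$, with $\eta=0$, were studied in \cite{DHH,HH}. We write $\Jac(A,B,C)=\{\{A,B\},C\}+\text{cyclic}$.

\begin{prop}\label{prop:ker}
The bracket \eqref{eq:ker} has zero Schouten bracket with $\{.,.\}_{(1)}$. Moreover
\begin{equation}\label{eq:jac}
\Jac(\xi,\xi',c)=\eta\sum_l\partial_{q_l}\{\xi,\xi'\}\,,\qquad
\Jac(\xi,\xi',\xi'')=D^x_\xi D^y_{\xi'}D^w_{\xi''}J_{ijk}\,,
\end{equation}
where, summing over the cyclic permutations of $(i,x),(j,y),(k,w)$,
\begin{equation}\label{eq:J}
J_{ijk}=\sum_{\rm cyc}\Big(\partial_xK_{ij}(x,y)\,K_{ik}(x,w)-K_{ij}(x,y)\,\partial_xK_{ik}(x,w)+\eta\,\partial_cK_{ij}(x,y)\Big)\,.
\end{equation}
\end{prop}
\proof
For the first claim we use the standard master symmetry argument. Define a vector field $Y$ by
\[
Yq_i=-\frac12\sum_jp_jK_{ij}(q_i,q_j)\,,\quad Yp_i=\frac12\sum_jp_ip_j(\partial_xK_{ij})(q_i,q_j)\,,\quad Yc=-\eta\sum_jp_j\,.
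\]
Differentiating and using the antisymmetry of $K$, one finds $\{A,B\}=-\{YA,B\}_{(1)}-\{A,YB\}_{(1)}$ for any two coordinates $A,B$. Hence \eqref{eq:ker} is the Lie derivative of $\{.,.\}_{(1)}$ along $Y$. The claim is the Lie derivative of the Jacobi identity of $\{.,.\}_{(1)}$.

The first formula in \eqref{eq:jac} is the term $\{\{\xi,\xi'\},c\}$, since the other two terms cancel. For the second, $\Jac$ is a trivector, so we may assume $p_i\neq0$ and replace $p_i$ by $\log|p_i|$, whose functional is $-\varphi'(q_i)$. The brackets then depend only on $q$ and $c$, and $\partial_{q_i}D_\xi\varphi=D_\xi\varphi'$.

Set $A=D^y_{\xi'}K_{ij}(\cdot,y)$ and $B=D^w_{\xi''}K_{ik}(\cdot,w)$. The two terms of $\Jac$ in which the argument attached to $\xi$ is differentiated add up to
\[
B(q_i)\,D_\xi A'-A(q_i)\,D_\xi B'=D_\xi(A'B-AB')\,.
\]
This equality holds for both choices of $\xi$, because $(A'B-AB')'=A''B-AB''$. It gives the first two terms of \eqref{eq:J}. The third comes from $\partial_c\{\xi,\xi'\}\,\{c,\xi''\}$.
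\qed

\subsection{The two extensions}
The brackets \eqref{eq:main} correspond to $K_{ij}(x,y)=G_{ij}(x-y)+f(x)-f(y)$.

\begin{thm}\label{thm:exist}
For every $N$, $\{.,.\}_\one$ is a Poisson bracket on $\cP\times\mathbb R$, and $\{.,.\}_\two$ is a Poisson bracket on $\cP$. Each is compatible with $\{.,.\}_{(1)}$ and restricts to \eqref{eq:red}.
\end{thm}
\proof
The terms in $f$ and $\eta$ drop out of the brackets of $p_i$, $q_{ij}$ and $c$, which gives \eqref{eq:red}. By Proposition \ref{prop:ker}, only the Jacobi identity remains. In both cases $\Jac(\xi,\xi',c)=0$, since either $\eta=0$ or the bracket is translation invariant. We may exclude $i=j=k$, since a peakon has only two coordinates.

Let $u_1=x-y$, $u_2=y-w$, $u_3=w-x$ and $W=\sum_n\sinh u_n$. With $g_1=G_{ij}(u_1)$, $g_2=G_{jk}(u_2)$, $g_3=G_{ki}(u_3)$, the part of $J_{ijk}$ free of $f$ and $\eta$ is the cyclic sum of
\[
\begin{split}
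-(g_1'g_2+g_1g_2')={}&c^2\sinh u_3+\fs_{ij}\fs_{jk}W\\
&+c\,\fs_{ij}(\cosh u_3-\cosh u_2)+c\,\fs_{jk}(\cosh u_3-\cosh u_1)\,.
\end{split}
\]
The terms linear in $c$ cancel in the sum, and \eqref{eq:sign} leaves $(c^2-1)W$.

The terms containing $f$ can be regrouped as the cyclic sum of
\[
g_1'\big(f(x)-f(y)\big)-g_1\big(f'(x)+f'(y)\big)+f'(x)f(y)-f(x)f'(y)\,.
\]
For $f=ae^x+be^{-x}$ this expression equals $c\big(f(y)-f(x)\big)+4ab\sinh u_1$, so the sum is $4ab\,W$. The terms in $\eta$ give $\eta W$. Altogether
\begin{equation}\label{eq:Jfinal}
J_{ijk}=(c^2-1+4ab+\eta)\,W\,,
\end{equation}
which vanishes in both cases \eqref{eq:cases}.
\qed

\begin{rmk}
For $f=\eta=0$, formula \eqref{eq:Jfinal} is the obstruction met in \cite{AFR25}. In case $\one$, put $c=\coth\theta$ if $|c|>1$ and $c=\tanh\theta$ if $|c|<1$. Then $\{q_i,\theta\}_\one=1$. For $c>1$ one has $G'(x)=\cosh(|x|-\theta)/\sinh\theta$, which for $|x|\le2\theta$ is the profile of a peakon of period $2\theta$. The variable conjugate to the center of mass is then the half-period.
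\end{rmk}

\section{Hamiltonian dynamics of the extended structures\label{sec:ham}}

\subsection{Transfer matrices}
Following \cite{BSS,RSS}, we introduce
\begin{equation}
X(x)=\begin{pmatrix}1&e^{-x}\\-e^x&-1\end{pmatrix},\qquad M(\lambda)=\big(1+\lambda p_1X(q_1)\big)\cdots\big(1+\lambda p_NX(q_N)\big)\,.
\end{equation}
Here $X^2=0$, so $\det M=1$. We have $p_iX(q_i)=\tilde v_iv_i$, with the row $v_i=\sqrt{p_i}\,(e^{q_i/2},e^{-q_i/2})$ and the column $\tilde v_i=\sqrt{p_i}\,(e^{-q_i/2},-e^{q_i/2})^t$. They satisfy $v_i\tilde v_j=2\sqrt{p_ip_j}\sinh(q_{ij}/2)$. With $\kappa=\frac12\diag(c+1,c-1)$, expanding the product gives
\begin{equation}
t(\lambda):=\tr\big(\kappa M(\lambda)\big)=\sum_{k=0}^Nh_k\lambda^k\,,
\end{equation}
where $h_0=c$ and
\begin{equation}\label{eq:hk}
h_k=\sum_{i_1<\dots<i_k}p_{i_1}\cdots p_{i_k}\Big(\cosh\frac{q_{i_1i_k}}2-c\sinh\frac{q_{i_1i_k}}2\Big)\prod_{r=1}^{k-1}2\sinh\frac{q_{i_ri_{r+1}}}2\,.
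\end{equation}
In particular $h_1=\sum_ip_i$ and $H=\frac c2h_1^2-h_2$. We set $h_k=0$ for $k>N$.

\begin{rmk}\label{rmk:indep}
For generic $q$, the lexicographically leading monomial of $h_k$ is $p_1\cdots p_k$. The polynomials $h_1,\dots,h_N$ in $p$ are therefore algebraically independent, so their Jacobian with respect to $p$ is not identically zero. By analyticity they are functionally independent on a dense open set. This argument will be used twice more.
\end{rmk}

\begin{prop}\label{prop:det}
With $\Lambda=(z+z^\sigma)/2$, one has
\begin{equation}\label{eq:det}
\det\big(1-\lambda\cL(z)\big)=1-\Lambda\sum_{k=1}^Nh_k\lambda^k\,.
\end{equation}
Consequently, for all $m\geq1$,
\begin{equation}\label{eq:tau}
\tau_m(z):=\tr\cL(z)^m=\sum_{j=1}^m\frac mj\,\Lambda^j\sum_{\substack{k_1+\dots+k_j=m\\k_1,\dots,k_j\geq1}}h_{k_1}\cdots h_{k_j}\,.
\end{equation}
\end{prop}
\proof
Let $U$ be the strictly upper triangular matrix with $U_{ij}=v_i\tilde v_j$ for $i<j$, and let $C=\frac12\diag(z-1,-z^\sigma-1)$. Then
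\[
\cL_{ij}=U_{ij}+v_iC\tilde v_j\,,\qquad M-1=\lambda\sum_{i,j}\tilde v_i\big[(1-\lambda U)^{-1}\big]_{ij}v_j\,.
\]
Sylvester's determinant identity, together with $\det(M-1)=-\tr(M-1)$, yields
\[
\det(1-\lambda\cL)=\det\big(1-C(M-1)\big)=1-\tr\big((C+\det C)(M-1)\big)\,.
\]
From $zz^\sigma+1=-2c\Lambda$ we get $C+\det C=\Lambda\kappa$, which proves \eqref{eq:det}. Expanding its logarithm in $\lambda$ gives \eqref{eq:tau}.
\qed

The Hamiltonian $\fh^{(m)}$ of \cite{AFR25} is the coefficient of $\Lambda$ in $\tau_m$, so $\fh^{(m)}=mh_m$. The coefficient of $\Lambda^j\,\fh^{(k_1)}\cdots\fh^{(k_j)}$ in $\tau_m$ is therefore
\begin{equation}
a_j(k_1,\dots,k_j)=\frac{m\,(j-1)!}{k_1\cdots k_j\ \prod_rn_r!}\,,
\end{equation}
where $n_r$ is the number of $k_i$ equal to $r$. This proves Conjecture 5.2 of \cite{AFR25} and supplies the coefficients left undetermined there.\footnote{It agrees with the expansions listed in \cite{AFR25} for $m\le7$, except that the two coefficients of $\Lambda^5$ in $\tau_7$ are interchanged there.}

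\subsection{Bi-Hamiltonian structure and Lenard relations}
We define, with $a=b=0$ in case $\one$,
\begin{equation}
\Theta=\begin{pmatrix}\frac{1+c}2&-a\\-b&\frac{1-c}2\end{pmatrix},\qquad\chi(\lambda)=\tr\big(\Theta M(\lambda)\big)=\sum_{k=0}^N\chi_k\lambda^k\,.
\end{equation}
The following formula is proved in Appendix \ref{app:A}.

\begin{prop}\label{prop:master}
Let $B$ be a $2\times2$ matrix depending at most on $c$, and let $F_B=\tr(BM(\lambda))$. For either bracket \eqref{eq:main}--\eqref{eq:cases} and any peakon coordinate $\xi$,
\begin{equation}\label{eq:master}
\{\xi,F_B\}-\frac1\lambda\{\xi,F_B\}_{(1)}=D^x_\xi\Big(\eta\,\partial_cF_B-\frac12\tr\big(X(x)Z_B\big)\Big)\,,
\end{equation}
where $Z_B=BM+MB+[\Theta,[M,B]]$. Moreover $\{F_B,\chi_1\}_{(1)}=-\tr(\Theta[M,B])$.
\end{prop}

\begin{thm}\label{thm:lenard}
For every function $F$ and $0\leq k\leq N$,
\begin{align}
\{F,h_k\}_\one&=\{F,h_{k+1}\}_{(1)}-c\,h_k\{F,h_1\}_{(1)}\,,\label{eq:lenI}\\
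\{F,h_k\}_\two&=\{F,h_{k+1}\}_{(1)}-\chi_k\{F,h_1\}_{(1)}\,.\label{eq:lenII}
\end{align}
The $h_k$ are in involution for the three brackets. The peakon flow, center of mass included, is bi-Hamiltonian:
\begin{equation}\label{eq:biham}
\{F,H\}_{(1)}=\{F,-h_1\}_\one\,.
\end{equation}
On $c^2\neq1$, the functions $H_k=|1-c^2|^{-1/2}h_k$ form an exact Lenard chain,
\begin{equation}\label{eq:chain}
\{F,H_0\}_{(1)}=0\,,\qquad\{F,H_{k+1}\}_{(1)}=\{F,H_k\}_\one\,,\qquad\{F,H_N\}_\one=0\,.
\end{equation}
\end{thm}
\proof
Take $B=\kappa$. The off-diagonal entries of $Z_\kappa$ cancel, and
\[
Z_\kappa=\diag\big((c+1)M_{11}-aM_{21}-bM_{12}\,,\ (c-1)M_{22}+aM_{21}+bM_{12}\big)\,.
\]
Hence $\frac12\tr(XZ_\kappa)=\chi(\lambda)$, which does not depend on $x$. Since $\partial_ct=\frac12\tr M$ and $D_\xi1=\{\xi,h_1\}_{(1)}$, we get
\begin{equation}\label{eq:gen}
\{\xi,t(\lambda)\}=\frac1\lambda\{\xi,t(\lambda)\}_{(1)}+\Big(\frac\eta2\tr M-\chi\Big)\{\xi,h_1\}_{(1)}\,.
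\end{equation}
Both sides vanish when $\xi$ is replaced by $c$, so \eqref{eq:gen} holds for every function. The factor in parentheses is $-c\,t(\lambda)$ in case $\one$ and $-\chi(\lambda)$ in case $\two$. This proves \eqref{eq:lenI} and \eqref{eq:lenII}.

Now apply \eqref{eq:gen} to the translation invariant function $t(\mu)$. It gives
\[
\{t(\mu),t(\lambda)\}=\lambda^{-1}\{t(\mu),t(\lambda)\}_{(1)}\,.
\]
By antisymmetry the same relation holds with $\mu^{-1}$ in place of $\lambda^{-1}$, so both brackets vanish.

Relation \eqref{eq:biham} is \eqref{eq:lenI} for $k=1$. Finally, $g=|1-c^2|^{-1/2}$ obeys $\{F,g\}_\one=cg\{F,h_1\}_{(1)}$. This cancels the last term of \eqref{eq:lenI} and gives \eqref{eq:chain}.
\qed

For $F=p_i$ or $F=q_{ij}$ the last term of \eqref{eq:lenI} is absent. Since $h_m=\fh^{(m)}/m$, this proves the Lenard relations conjectured in \cite[Section 5.4]{AFR25}. The case $k=N$ recovers their result that $h_N$ is a Casimir function of the reduced bracket.

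\subsection{Multi-Hamiltonian structure at fixed deformation parameter}
The canonical bivector $\pi_1$ is invertible on $\cP$, which was not so on the reduced space. We can thus define a recursion operator $R$ on one-forms, and higher brackets, by
\[
\{A,B\}_\two=\pi_1(dA,R\,dB)\,,\qquad\{A,B\}_{[n]}=\pi_1(dA,R^{n-1}dB)\,,\quad n\geq1\,.
\]
Their coefficients are polynomials in $p_i$ and $e^{\pm q_i}$. We use the classical theorem \cite{KSM} that, for two compatible Poisson structures of which the first is invertible, all brackets obtained in this way are Poisson and pairwise compatible.

\begin{thm}\label{thm:hier}
The brackets $\{.,.\}_{[n]}$ are linearly independent, pairwise compatible Poisson brackets, non-degenerate on a dense open set. The $h_k$ are in involution for all of them.

Write $\chi(\lambda)=\prod_k(1-\lambda\mu_k)$ and $y_k=\tr\big(\Theta\kappa M(1/\mu_k)\big)$. If $c^2\neq1$, these are local (possibly complex) coordinates near a generic point, and
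\begin{gather}
\{\mu_k,y_l\}_{[n]}=\delta_{kl}\,\mu_k^{n-1}y_k\,,\qquad\{\mu_k,\mu_l\}_{[n]}=\{y_k,y_l\}_{[n]}=0\,,\label{eq:DN}\\
y_k+\frac{c^2-1}{4y_k}=t(1/\mu_k)\,.\label{eq:sep}
\end{gather}
\end{thm}
\proof
By \eqref{eq:lenII}, $R$ preserves the span of the $dh_k$, on which $\pi_1$ vanishes. This proves the involution.

The coefficient of $p_1\cdots p_k$ in $\chi_k$ is $\tr(\Theta X(q_1)\cdots X(q_k))$. It equals $c+f'(q_1)$ for $k=1$, and is a non-zero multiple of $v_k\Theta\tilde v_1$ for $k>1$, so it does not vanish identically. By Remark \ref{rmk:indep}, $\chi_1,\dots,\chi_N$ are independent. The $\mu_k$ are thus generically distinct, non-zero and independent.

The condition $4ab=1-c^2$ says that $\Theta$ is a projector of rank one. Hence $Z_\Theta=2\Theta M\Theta=2\chi\Theta$, and \eqref{eq:master} at $\lambda=1/\mu_k$ gives $R\,d\mu_k=\mu_kd\mu_k$. The characteristic polynomial of $R$ is the square of a Pfaffian, so the $\mu_k$ exhaust its roots. Non-degeneracy and linear independence follow.

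For the second part, choose a basis of $\mathbb C^2$ in which $\Theta=\diag(1,0)$, and set $\lambda=1/\mu_k$. Since $\tr(\Theta\kappa)=c=\tr\kappa$ and $\chi(\lambda)=0$,
\[
\kappa=\begin{pmatrix}c&\kappa_{12}\\\kappa_{21}&0\end{pmatrix},\qquad M=\begin{pmatrix}0&M_{12}\\M_{21}&M_{22}\end{pmatrix}.
\]
Then $y_k=\kappa_{12}M_{21}$ and $t=y_k+\kappa_{21}M_{12}$. The product of these two terms is $\det\kappa\det M=(c^2-1)/4$, which gives \eqref{eq:sep}.

The same matrices show that $Z_{\Theta\kappa}$ is $y_k$ times the identity. As $X$ is traceless, \eqref{eq:master} and $R\,d\mu_k=\mu_kd\mu_k$ give $R\,dy_k=\mu_kdy_k$. Eigenforms of $R$ with distinct eigenvalues are orthogonal for $\pi_1$, so only $\{\mu_k,y_k\}_{(1)}$ remains to be found. Using $\chi_1=-\sum_l\mu_l$ and the last statement of Proposition \ref{prop:master},
\[
\{\mu_k,y_k\}_{(1)}=\{y_k,\chi_1\}_{(1)}=-\tr\big(\Theta[M,\Theta\kappa]\big)=y_k\,.
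\]
This proves \eqref{eq:DN}. Since $y_k\neq0$, the $2N$ functions are independent.
\qed

The normal form \eqref{eq:DN} and recursions of the type \eqref{eq:lenII} are those found in \cite{Ts} for the periodic Toda lattice and related models.

\begin{rmk}\label{rmk:rank}
A non-degenerate antisymmetric form has corank one on any hyperplane. The reduced bracket therefore has corank one on a dense open set. The same holds for bracket $\one$. Indeed, for $c^2\neq1$ a one-form in its kernel pairs to zero with $dc$, so it is a reduced form plus a multiple of $dc$. The reduced form lies in the kernel of \eqref{eq:red}, and it determines the multiple.
\end{rmk}

\section{Classification of the extensions\label{sec:class}}

An \textbf{extension} is a smooth Poisson bracket on $\cP$ (with $c$ fixed) or on $\cP\times\mathbb R$ which is compatible with $\{.,.\}_{(1)}$, restricts to \eqref{eq:red}, and lets $c$ commute with $p_i$ and $q_{ij}$. It is \textbf{of peakon type} if $\{q_i,q_j\}$, $\{q_i,c\}$ and $p_j^{-1}\{q_i,p_j\}$ do not depend on the momenta. They may be arbitrary smooth functions of all the positions and of $c$.

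For $c^2\neq1$ we fix $\ell\in\mathbb C$ with $e^\ell=\frac{c+1}{c-1}$.

\begin{thm}\label{thm:class}
Let $N\geq2$.
\begin{enumerate}
\item Bracket $\one$ is the only translation invariant extension of peakon type on $\cP\times\mathbb R$.
\item For fixed $c^2\neq1$, the extensions of peakon type on $\cP$ are exactly the brackets \eqref{eq:ker} with $\eta=0$ and
\begin{equation}\label{eq:Kf}
K_{ij}(x,y)=G_{ij}(x-y)+f_i(x)-f_j(y)\,,
\end{equation}
where $f_i(x)=f(x)$ for $i\leq n$ and $f_i(x)=f(x+\ell)+2$ for $i>n$. Here $1\leq n\leq N$ and $f$ is as in case $\two$.
\item For fixed $c^2\neq1$, no extension on $\cP$, of peakon type or not, is translation invariant. Nor is there one for which the flow generated by $h_1$ is Hamiltonian for $\{.,.\}_{(1)}$.
\end{enumerate}
\end{thm}
\proof
\emph{Compatibility.} Subtract from an extension of peakon type the bracket \eqref{eq:main} with $f=\eta=0$. The difference $\Omega$ vanishes on pairs taken from $p_i,q_{ij},c$. Hence
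\[
\Omega(q_i,q_j)=\phi_j-\phi_i\,,\qquad\Omega(q_i,p_j)=-p_j\psi_j\,,\qquad\Omega(q_i,c)=\eta\,,
\]
for some functions $\phi_i,\psi_i,\eta$ of $q$ and $c$. By Proposition \ref{prop:ker}, compatibility means $\{\Omega(A,B),C\}_{(1)}+\text{cyclic}=0$ for all coordinates $A,B,C$. The triples $(q_i,c,p_k)$, $(q_i,p_j,p_k)$ and $(q_i,q_j,p_k)$ give
\[
\partial_{q_k}\eta=0\,,\qquad\partial_{q_k}\psi_j=0\ \ (k\neq j)\,,\qquad\partial_{q_k}(\phi_i-\phi_j)=(\delta_{ik}-\delta_{jk})\psi_k\,.
\]
The chamber is convex, so the bracket is of the form \eqref{eq:ker}, \eqref{eq:Kf} for some smooth functions $f_i$.

\emph{Jacobi identity.} Fix $i\neq k$, and write $K=K_{ik}(x,w)$, $G=G_{ik}$, $\fs=\fs_{ik}$ and $\widetilde K=\partial_wK+c+f_i'(x)$. By \eqref{eq:jac}, $\Jac(p_i,q_i,q_k)=0$ means $\partial_xJ_{iik}|_{y=x}=0$, that is
\begin{equation}\label{eq:wr}
K\,\partial_x\widetilde K-\widetilde K\,\partial_xK+\eta\big(1-\cosh(x-w)\big)=0\qquad\text{for }\fs(x-w)>0\,.
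\end{equation}

\emph{Statement 1.} Translation invariance forces $f_i(x)=gx+d_i$, with $g$ independent of $i$. With $u=x-w$ we have $K=G(u)+gu+d_i-d_k$ and $\widetilde K=c-G'(u)$. The only term of \eqref{eq:wr} which is not a combination of exponentials is $-guG''(u)$, so $g=0$. Now use
\[
G=G''+\fs\,,\qquad G'^2-G''^2=c^2-1\,,\qquad\fs G''+cG'=(c^2-1)\cosh u\,.
\]
Equation \eqref{eq:wr} becomes $(c^2-1+\eta)(1-\cosh u)=(d_i-d_k)G''(u)$. Its constant term gives $\eta=1-c^2$, and then $d_i=d_k$.

\emph{Statement 2.} Here $\eta=0$. Let $\cV$ be the span of $e^x,e^{-x},1$. As $\partial_x\partial_wK=-G''$, the function $K$ is non-zero on a dense open set. On a rectangle in this set, \eqref{eq:wr} gives $\widetilde K=m(w)K$, and so $f_i'-m(w)f_i\in\cV$ for each $w$.

If $m$ were constant, applying $\partial_x\partial_w$ to $\widetilde K=mK$ would give $G'''=-mG''$. This is impossible, since $G''$ contains both exponentials when $c^2\neq1$. Two values of $m$ then show that $f_i\in\cV$ locally. Thus $f_i'''=f_i'$ on a dense set, hence everywhere, and $f_i=a_ie^x+b_ie^{-x}+d_i$ for all $i$.

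Put $\delta=\fs+d_i-d_k$. The coordinates of $K$ and $\widetilde K$ in the basis $(e^x,e^{-x},1)$ are the rows of
\[
\begin{pmatrix}
a_i+\frac{c-\fs}2e^{-w}&\ b_i-\frac{c+\fs}2e^w\ &\delta-a_ke^w-b_ke^{-w}\\[.5ex]
a_i-\frac{c-\fs}2e^{-w}&\ -b_i-\frac{c+\fs}2e^w\ &c-a_ke^w+b_ke^{-w}
\end{pmatrix}.
\]
These rows are proportional. The two minors containing the first column give
\[
4a_ib_i=1-c^2\,,\qquad(c-\delta)a_i=(c-\fs)a_k\,,\qquad4a_ib_k=-(c+\delta)(c-\fs)\,.
\]
The first relation also holds for the index $k$. Multiplying the second by $4b_k$ therefore yields $\delta^2=1$. For $i<k$, the value $\delta=1$ gives $f_k=f_i$, and $\delta=-1$ gives $f_k(x)=f_i(x+\ell)+2$. Since $d_k-d_i\in\{0,2\}$ for all $i<k$, the sequence $d_i$ jumps at most once. Removing a common constant, we obtain the stated form.

Conversely, $G(u)|_{\fs=1}-2=G(u-\ell)|_{\fs=-1}$. After the shift $q_k\to q_k+\ell$ for $k>n$, the stated bracket is thus bracket $\two$ with the signs of the ordering $n+1,\dots,N,1,\dots,n$. The proof of Theorem \ref{thm:exist} applies, since it uses only \eqref{eq:sign} and identities between entire functions.

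\emph{Statement 3.} A translation invariant extension is determined by the vector field $V=\{q_1,\cdot\}$ on the reduced space. The Jacobi identity says that $V$ is a derivation of \eqref{eq:red}. Together with compatibility, this is an inhomogeneous linear differential system for $V$.

The dilation $p\to\eps p$ preserves \eqref{eq:red} and rescales $\{.,.\}_{(1)}$, so it maps solutions to solutions. By Taylor's formula the pull-back of $V$ is $\eps^{-1}V_{-1}+V_0+O(\eps)$, locally uniformly with all derivatives. Hence $V_0$ is a solution. We may therefore assume that $Vq_{ij}$ is independent of $p$ and that $Vp_k$ is linear in $p$.

Since $h_N$ is a Casimir function of \eqref{eq:red}, so is $Vh_N/h_N$. By Remark \ref{rmk:rank}, near a generic point this ratio is a function of $h_N$. It is homogeneous of degree zero in $p$, so it is locally constant. But \eqref{eq:hk} shows that it equals $\sum_kVp_k/p_k$ plus a function of $q$. No monomial $p_l/p_k$ with $l\neq k$ can then occur, so $Vp_k$ is a multiple of $p_k$ and the extension is of peakon type. This contradicts statement 2, because $ab\neq0$ excludes translation invariance.

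Finally, take $h_1$ as one argument in the compatibility condition. It says that translations preserve the extension if and only if its vector field $\{\cdot,h_1\}$ preserves $\{.,.\}_{(1)}$. The last assertion follows.
\qed

So at fixed $\gamma\neq\pm2$ even the first Lenard relation cannot hold for the center of mass, however $h_2$ is modified. The additional coordinate in \eqref{eq:biham} and \eqref{eq:chain} is necessary.

\section{A quadratic structure for deformed Degasperis--Procesi peakons\label{sec:DP}}

We now take $p_i>0$ and set $m_i=p_i^2$. For bracket $\one$, the Hamiltonian $-\frac12\sum_im_i$ generates
\begin{equation}\label{eq:DPflow}
\dot q_i=\sum_jm_jG'_{ij}\,,\qquad\dot m_i=-2m_i\sum_jm_jG''_{ij}\,,\qquad\dot c=0\,.
\end{equation}
For $c=1$ these are the Degasperis--Procesi peakon equations \cite{DHH}. For $c=\coth\theta>1$ and $q_{1N}<2\theta$ they are their periodic version. With $\eps_0=1$ and $\eps_{\pm1}=-\frac12$, we define
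\begin{equation}\label{eq:DPlax}
L_{ij}(z)=\sqrt{m_im_j}\sum_{\alpha=0,\pm1}\eps_\alpha\big(\fs_{ij}+z^{[\alpha]}\big)e^{\alpha q_{ij}}\,,\qquad z^{[0]}=z\,,\quad z^{[\pm1]}=\frac{cz\mp1}{c\mp z}\,.
\end{equation}
This matrix satisfies $L(z)^t=-L(-z)$. At $c=1$ it reduces to $\sqrt{m_im_j}\,(z+G_{ij})$, whose value at $z=1$ is the known Lax matrix without parameters \cite{AFR22}.

\begin{thm}\label{thm:DP}
The bracket $\{L_{ij}(z_1),L_{kl}(z_2)\}_\one$ equals the right-hand side of \eqref{eq:quad}, with $L$ in place of $\cL$ and with the involution $z^\sigma=-z$. For $c^2\neq1$, the functions $c$ and
\begin{equation}
I_k=\sum_{i_1<\dots<i_k}m_{i_1}\cdots m_{i_k}\big(\cosh(q_{i_1i_k}-\ell)-1\big)\prod_{r=1}^{k-1}\big(\cosh q_{i_ri_{r+1}}-1\big)\,,\quad1\leq k\leq N,
\end{equation}
are independent and in involution. The system \eqref{eq:DPflow} is Liouville integrable, center of mass included.
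\end{thm}
\proof
The quadratic relation is proved in Appendix \ref{app:B}. Multiply it by $(L(z_1)^{m-1})_{ji}(L(z_2)^{n-1})_{lk}$ and sum over all indices. The two terms of each line cancel, so the spectral invariants of $L(z_1)$ and $L(z_2)$ commute.

The matrix $L_{ij}(1)=\sqrt{m_im_j}(1+\fs_{ij})(1-\cosh q_{ij})$ is strictly upper triangular, and $\partial_zL_{ij}(1)=\sqrt{m_im_j}\,(1-\cosh(q_{ij}+\ell))$. The derivative at $z=1$ of the principal minor on $i_1<\dots<i_k$ is thus the single term
\[
(-1)^{k-1}L_{i_1i_2}\cdots L_{i_{k-1}i_k}\,\partial_zL_{i_ki_1}\,.
\]
The sum of these terms is $-2^{k-1}I_k$, so the $I_k$ commute with one another. They commute with $c$ by translation invariance, and Remark \ref{rmk:indep} gives independence.

We have found $N+1$ independent functions in involution on a Poisson manifold of dimension $2N+1$ and rank $2N$ (Remark \ref{rmk:rank}). The Hamiltonian is $\frac14(1-c^2)I_1$, a function of them.
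\qed

The $I_k$ deform the constants of motion found for $c=1$ by Lundmark and Szmigielski \cite{LS}.

\section{Conclusion\label{sec:concl}}

The quadratic structure of the generalized peakons does admit a dynamical center of mass. For $\gamma\neq\pm2$ one must either let $\gamma$ be a coordinate or give up translation invariance. The first choice gives an exact bi-Hamiltonian system, and the second an infinite hierarchy of brackets.

Two questions remain open. The uniqueness statements of Theorem \ref{thm:class} assume peakon type, and we do not know whether homogeneity in the momenta would be enough. For the Degasperis--Procesi peakons we have obtained the deformation and the spectral parameter sought in \cite{AFR25}, but not a linear Poisson structure. The Lax matrix \eqref{eq:DPlax} may help to decide whether one exists.

\appendix
\section{Poisson brackets of the monodromy matrix\label{app:A}}

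We prove Proposition \ref{prop:master}. Write $F=F_B$ and
\[
g_j=1+\lambda p_jX(q_j)\,,\quad Q_j=g_{j+1}\cdots g_NBg_1\cdots g_{j-1}\,,\quad T_j=g_{j+1}\cdots g_NBg_1\cdots g_j\,.
\]
Then $T_{j-1}=g_jQ_j$, $T_j=Q_jg_j$, $T_0=MB$ and $T_N=BM$. The derivatives of $F$ are
\[
\partial_{p_j}F=\lambda\tr\big(X(q_j)Q_j\big)\,,\qquad\partial_{q_j}F=\lambda p_j\tr\big(X'(q_j)Q_j\big)\,.
\]
Since $X^2=0$ and $XX'+X'X=0$, for a coordinate $\xi$ of the $i$th peakon they give
\begin{equation}\label{eq:A1}
\{\xi,F\}_{(1)}=\frac\lambda2\,D^x_\xi\tr\big(X(x)(T_{i-1}+T_i)\big)\,.
\end{equation}

Let $\varphi\mapsto\hat\varphi$ be the linear map sending $1$, $e^y$, $e^{-y}$ to $\frac12\diag(-1,1)$, $E_{12}$, $-E_{21}$, where $E_{12},E_{21}$ are matrix units. On these three functions one checks that $\varphi X'-\varphi'X=[\hat\varphi,X]$. Therefore
\begin{equation}\label{eq:A2}
\varphi(q_j)\,\partial_{q_j}F-p_j\varphi'(q_j)\,\partial_{p_j}F=\tr\big([\hat\varphi,g_j]Q_j\big)=\tr\big(\hat\varphi\,(T_{j-1}-T_j)\big)\,.
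\end{equation}
For $\varphi=K_{ij}(x,\cdot)$ one has $\hat\varphi=-\frac12\fs_{ij}X(x)+\frac12[X(x),\Theta]$. The definition \eqref{eq:ker} then yields
\[
\{\xi,F\}=D^x_\xi\Big(\eta\,\partial_cF+\frac12\sum_j\tr\big((\fs_{ij}X-[X,\Theta])(T_{j-1}-T_j)\big)\Big)\,.
\]
Both sums telescope:
\[
\sum_j\fs_{ij}(T_{j-1}-T_j)=T_{i-1}+T_i-MB-BM\,,\qquad\sum_j(T_{j-1}-T_j)=[M,B]\,.
\]
Subtracting $\lambda^{-1}$ times \eqref{eq:A1} proves \eqref{eq:master}.

Finally $\chi_1=\sum_jp_j\varphi(q_j)$ with $\varphi=c+f'$, for which $\hat\varphi=\frac12-\Theta$. Summing \eqref{eq:A2} over $j$ gives $\{F,\chi_1\}_{(1)}=-\tr(\Theta[M,B])$.
\qed

\section{Quadratic relation for the Degasperis--Procesi Lax matrix\label{app:B}}

Both sides of the relation are rational in $c,z_1,z_2$, so we may take these generic. We write $c=\coth\theta$. Greek indices run over $0,\pm1$. Set
\[
u_i^\alpha=p_ie^{\alpha q_i}\,,\qquad\bar u_i^\alpha=\eps_\alpha u_i^{-\alpha}\,,\qquad r_{\alpha\beta}=\coth\big((\alpha-\beta)\theta\big)\ \ (\alpha\ne\beta)\,,\qquad r_{\alpha\alpha}=0\,.
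\]
Since $\sum_\alpha\eps_\alpha=0$,
\begin{equation}\label{eq:null}
\sum_\alpha u_i^\alpha\bar u_i^\alpha=0\,.
\end{equation}
From \eqref{eq:main}, with $\fs=\fs_{ik}$,
\[
\{u_i^\alpha,u_k^\beta\}_\one=-u_i^\alpha u_k^\beta\Big(\alpha\beta\fs+\frac{c-\fs}2(\alpha-1)(\beta+1)e^{q_{ik}}-\frac{c+\fs}2(\alpha+1)(\beta-1)e^{-q_{ik}}\Big)\,.
\]
For each of the nine values of $(\alpha,\beta)$ this equals
\begin{equation}\label{eq:uu}
\{u_i^\alpha,u_k^\beta\}_\one=-(\fs_{ik}+r_{\alpha\beta})\,u_i^\beta u_k^\alpha+\frac{\delta_{\alpha,-\beta}}{\eps_\alpha}\sum_\omega(\fs_{ik}+r_{\alpha\omega})\,u_i^\omega\bar u_k^\omega\,.
\end{equation}

Put $x_\alpha=z_1^{[\alpha]}$ and $y_\alpha=z_2^{[\alpha]}$, so that $L_{ij}(z_1)=\sum_\alpha(\fs_{ij}+x_\alpha)u_i^\alpha\bar u_j^\alpha$. The coefficients $x_\alpha,y_\alpha$ may be treated as constants, because $c$ commutes with $u_i^\alpha\bar u_j^\alpha$.

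The Leibniz rule expresses $\{L_{ij}(z_1),L_{kl}(z_2)\}_\one$ through four brackets \eqref{eq:uu}. Let $\Xi_{ijkl}(z_1,z_2)$ collect the first term of \eqref{eq:uu} for the pairs $(i,k),(j,l)$ and the second term for the pairs $(i,l),(j,k)$. The other four contributions arise in the same way from writing $L_{ij}(z_1)=-L_{ji}(-z_1)$. Hence
\begin{equation}\label{eq:fold}
\{L_{ij}(z_1),L_{kl}(z_2)\}_\one=\Xi_{ijkl}(z_1,z_2)-\Xi_{jikl}(-z_1,z_2)\,.
\end{equation}
It suffices to show that $\Xi_{ijkl}$ is the first line of the right-hand side of \eqref{eq:quad}, written for $L$. By $L(-z)=-L(z)^t$, the last term of \eqref{eq:fold} is then the second line.

After relabelling, $\Xi_{ijkl}=-\sum_{\alpha,\beta}A_{\alpha\beta}\,u_k^\alpha\bar u_j^\alpha u_i^\beta\bar u_l^\beta$, and that first line is the same sum with $B_{\alpha\beta}$ in place of $A_{\alpha\beta}$. With $r=r_{\alpha\beta}$,
\begin{align*}
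A_{\alpha\beta}={}&(\fs_{ik}+r)(\fs_{ij}+x_\alpha)(\fs_{kl}+y_\beta)+(\fs_{jl}+r)(\fs_{ij}+x_\beta)(\fs_{kl}+y_\alpha)\\
&-(\fs_{il}+r)(\fs_{ij}+x_\alpha)(\fs_{kl}+y_\alpha)-(\fs_{jk}+r)(\fs_{ij}+x_\beta)(\fs_{kl}+y_\beta)\,,\\
B_{\alpha\beta}={}&(\fs_{ik}-\rho)(\fs_{kj}+x_\alpha)(\fs_{il}+y_\beta)+(\fs_{jl}+\rho)(\fs_{kj}+y_\alpha)(\fs_{il}+x_\beta)\,.
\end{align*}
If $z=\coth\zeta$, then $z^{[\alpha]}=\coth(\zeta-\alpha\theta)$. The addition formula gives $\rho(x_\alpha-y_\alpha)=x_\alpha y_\alpha-1$, and $r(y_\alpha-y_\beta)=y_\alpha y_\beta-1$ for $\alpha\neq\beta$. For all $\alpha,\beta$, the terms in $r$ and the terms in $\rho$ are therefore equal, respectively, to
\[
-(x_\alpha-x_\beta)(y_\alpha y_\beta-1)\qquad\text{and}\qquad(x_\beta y_\beta-1)(\fs_{kj}+y_\alpha)-(x_\alpha y_\alpha-1)(\fs_{il}+y_\beta)\,.
\]
The cubic and quadratic terms in $x,y$ now cancel in the difference, leaving
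\begin{gather}
B_{\alpha\beta}-A_{\alpha\beta}=-\Delta_{ikl}\,x_\alpha-\Delta_{ijl}\,y_\alpha+\Delta_{jkl}\,x_\beta+\Delta_{ijk}\,y_\beta+\Gamma\,,\label{eq:diff}\\
\Gamma=\fs_{kj}\fs_{il}(\fs_{ik}+\fs_{jl})+\fs_{il}+\fs_{jk}-\fs_{ij}\fs_{kl}(\fs_{ik}+\fs_{jl}-\fs_{il}-\fs_{jk})\,.\nonumber
\end{gather}
By \eqref{eq:sign}, the first two terms of \eqref{eq:diff} vanish unless $i=l$. In that case the sum over $\beta$ removes them, by \eqref{eq:null}. The next two vanish unless $j=k$, and then the sum over $\alpha$ removes them. Likewise $\Gamma$ does not contribute if $i=l$ or $j=k$.

It remains to see that $\Gamma=0$ when $i\neq l$ and $j\neq k$. Since $\Gamma$ is odd under reversal of the ordering, we may assume $i<l$.
\begin{itemize}
\item If $j<k$, then $\Gamma=(2-\fs_{ik}-\fs_{jl})(1+\fs_{ij}\fs_{kl})$. The first factor vanishes unless $j<k\leq i<l$ or $i<l\leq j<k$. In those cases the second factor vanishes.
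\item If $k<j$, then $\Gamma=(1-\fs_{ij}\fs_{kl})(\fs_{ik}+\fs_{jl})$. The first factor vanishes unless $k<j\leq i<l$ or $i<l\leq k<j$. In those cases the second factor vanishes.
\end{itemize}
This completes the proof.
\qed

\end{document}
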